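# Totally geodesic submanifolds of the complex quadric by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Klein's classification of the Lie triple systems of the complex quadric $Q^m$. Reducing the curvature formula modulo the complex span of a Lie triple system shows that, apart from lines and one exceptional type of plane, this span is isotropic or stable under conjugation. The Cauchy–Schwarz inequality, a trace and one eigenvector then finish the classification. No root systems, Weyl groups or earlier classifications are used.

## 1. The theorem

Let $m\ge2$ and $Q^m=\{[z]\in\mathbb{CP}^{m+1}:\sum z_j^2=0\}$, where $\mathbb{CP}^{m+1}$ has holomorphic sectional curvature $4$. Write
$$u\cdot v=\sum u_jv_j,\qquad \langle u,v\rangle=\operatorname{Re}(u\cdot\bar v),\qquad c(u,v)=u\cdot\bar v-\bar u\cdot v\in i\mathbb R,$$
and $(u\wedge v)w=(v\cdot w)u-(u\cdot w)v$. A tangent space of $Q^m$ is identified with $(\mathbb C^m,\langle\,,\rangle)$. Its curvature tensor, derived in §2, is
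$$R(u,v)=u\wedge\bar v+\bar u\wedge v+c(u,v)\,\mathrm{id},\tag{1}$$
that is,
$$R(u,v)w=(\bar v\cdot w)u-(\bar u\cdot w)v+c(u,v)w+(v\cdot w)\bar u-(u\cdot w)\bar v.\tag{2}$$

A real subspace $U\subset\mathbb C^m$ is a *Lie triple system* if $R(U,U)U\subset U$. By Cartan's theorem, these are exactly the tangent spaces of the complete connected totally geodesic submanifolds through the base point.

We call $U$

- *self-conjugate* if $\bar U=U$;
- *totally real* if $U\perp iU$, or equivalently $c=0$ on $U$;
- *isotropic* if $u\cdot u=0$ for all $u\in U$, or equivalently, by polarization, if the dot product vanishes on $U+iU$.

A *phase* is a complex number $\lambda$ with $|\lambda|=1$. Each $R(u,v)$ is complex linear and $R(\lambda u,\lambda v)=R(u,v)$, so multiplication by a phase preserves Lie triple systems.

**Theorem** (Klein [K1, Theorem 4.1 and §5]). *A real subspace $0\ne U\subsetneq\mathbb C^m$ is a Lie triple system if and only if, after multiplication by a phase, it is in the following list. Here $W,W_1,W_2$ are subspaces of $\mathbb R^m$, and $x,y,z\in\mathbb R^m$ are orthonormal.*

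- **(Geo)** A real line.
- **(G1,$k$)** $W\oplus iW$, with $2\le k=\dim W\le m-1$.
- **(G2,$k_1,k_2$)** $W_1\oplus iW_2$, with $W_1\perp W_2$, $k_j=\dim W_j\ge1$ and $k_1+k_2\le m$.
- **(G3)** $\mathbb C(x-iy)\oplus\mathbb R(x+iy)$.
- **(P1,$k$)** $W$, with $1\le k=\dim W\le m$.
- **(P2)** $\mathbb Cx$.
- **(A)** $\mathbb R(2x+iy)\oplus\mathbb R(y+ix+i\sqrt3\,z)$, for $m\ge3$.
- **(I1,$k$)** A complex isotropic subspace of complex dimension $k$, with $1\le k\le m/2$.
- **(I2,$k$)** A totally real isotropic subspace of dimension $k$, with $1\le k\le m/2$.

*These systems and their submanifolds have the following properties. "Maximal" means maximal among proper Lie triple systems.*

| Type | $\dim_{\mathbb R}$ | Complex or totally real | Rank | Maximal exactly when | Submanifold |
|---|---|---|---|---|---|
| Geo | $1$ | totally real | 1 | never | line or circle |
| G1 | $2k$ | complex | 2 | $k=m-1$ | $Q^k$ |
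| G2 | $k_1+k_2$ | totally real | 2 | $k_1+k_2=m\ge3$ | $(S^{k_1}_{1/\sqrt2}\times S^{k_2}_{1/\sqrt2})/\pm$ |
| G3 | $3$ | neither | 2 | $m=2$ | $\mathbb{CP}^1\times\mathbb{RP}^1$ |
| P1 | $k$ | totally real | 1 | $k=m$ | $S^k_{1/\sqrt2}$ |
| P2 | $2$ | complex | 1 | $m=2$ | $Q^1$ |
| A | $2$ | neither | 1 | $m=3$ | $S^2_{\sqrt{10}/2}$ |
| I1 | $2k$ | complex | 1 | $2k=m\ge4$ | $\mathbb{CP}^k$ |
| I2 | $k$ | totally real | 1 | never | $\mathbb{RP}^k$ |

Klein states the list using the circle of conjugations $w\mapsto\lambda^2\bar w$, whose fixed spaces are $\lambda\mathbb R^m$. His choice of a conjugation is our choice of a phase.

### Previous work

Chen and Nagano [CN] gave a list which, as Klein showed, omits (G3) and (A). Klein's is the only complete proof I know of, and it is the one relied on in later work such as [DL]. He later described the sphere (A) as an orbit of $\mathrm{SO}(3)$ [K2].

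Klein first develops root space decompositions and Weyl groups for Lie triple systems, and compares them with those of the ambient space. In rank two he examines eight root subsystems. In rank one he proves that a characteristic angle is constant, restricts it to three values by studying elementary and composite roots, and treats each value separately. The last value uses the classification of totally geodesic submanifolds of $\mathbb{CP}^n$.

### What is new

The contribution is the proof in §3 that the list is complete. It replaces all of the theory just described by four short steps of linear algebra applied to (2), and it never refers to the rank. The main idea is to determine the complex span $U+iU$ before determining $U$.

Formula (1) is classical; see [R]. The trace in Step 3 is an algebraic form of a known principle: the Ricci form of a Kähler manifold vanishes on a half-dimensional totally geodesic submanifold without complex directions ([SV]; see also [LP, Proposition 5.11]). We prove the version we need directly. Section 4 verifies the table, so that the whole theorem is covered. The embeddings used there are Klein's.

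## 2. The curvature tensor and the examples

**Derivation of (1).** Write $\mathbb R^{m+2}=\mathbb Rf_1\oplus\mathbb Rf_2\oplus\mathbb R^m$, with $f_1,f_2$ the first two standard basis vectors, and put $p=(f_1+if_2)/\sqrt2$. In the symmetric space $Q^m=\mathrm{SO}(m+2)/(\mathrm{SO}(2)\times \mathrm{SO}(m))$, the tangent vector $u\in\mathbb C^m$ at $[p]$ corresponds to the real skew matrix $X_u=u\wedge\bar p+\bar u\wedge p$. For $w\in\mathbb C^m$,
$$X_up=u,\qquad X_u\bar p=\bar u,\qquad X_uw=-(u\cdot w)\bar p-(\bar u\cdot w)p.$$
Hence $[X_u,X_v]p=c(u,v)p$ and $[X_u,X_v]w=-(u\wedge\bar v+\bar u\wedge v)w$. The standard formula $R(u,v)w=-[[X_u,X_v],X_w]p$ now gives (1).

**The listed spaces are Lie triple systems.** For lines this is trivial. In each of the following cases, every term of (2) lies in $U$:

- $U$ is complex, and is isotropic or self-conjugate;
- $U$ is totally real and isotropic;
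- $U=W_1\oplus iW_2$ with $W_1\perp W_2$, since then $\bar U=U$ and all the coefficients are real.

For (G3), put $v=x+iy$. By (1), $R(s\bar v,v)=0$ for all $s\in\mathbb C$. The remaining operator $R(\bar v,i\bar v)$ preserves the isotropic line $\mathbb C\bar v$, and it kills $v$ by the Bianchi identity.

Type (A) is easier to handle in different coordinates.

**Lemma.** *Let $e$ be a real unit vector, and let $n\neq0$ satisfy $e\cdot n=n\cdot n=0$. The real plane*
$$P(e,n)=\{se+\bar sn:s\in\mathbb C\}$$
*is a Lie triple system if and only if $|n|^2=2/3$. The planes with $|n|^2=2/3$ are exactly those listed under (A).*

*Proof.* A basis of the plane is $a=e+n$, $b=i(e-n)$. Put $\tau=|n|^2$. Then
$$a\wedge\bar b=i\,e\wedge(n+\bar n)+i\,n\wedge\bar n,\qquad a\cdot\bar b=i(\tau-1).$$
By (1), $R(a,b)=2i\big(n\wedge\bar n+(\tau-1)\,\mathrm{id}\big)$. Thus
$$R(a,b)(se+\bar sn)=2i(\tau-1)\,se+2i(2\tau-1)\,\bar sn.\tag{3}$$
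The plane is preserved exactly when $1-\tau=2\tau-1$, that is, when $\tau=2/3$.

This value means that $n=(\xi+iy)/\sqrt3$ with $e,\xi,y$ real and orthonormal. The orthogonal change of basis $x=(\sqrt3e+\xi)/2$, $z=(e-\sqrt3\xi)/2$ gives
$$\sqrt3\,a=2x+iy,\qquad \sqrt3\,b=y+ix+i\sqrt3\,z.$$
Every orthonormal triple $x,y,z$ arises in this way. ∎

## 3. The list is complete

Let $U\subsetneq\mathbb C^m$ be a Lie triple system with $\dim U\ge2$, and put
$$V=U+iU,\qquad U_0=U\cap iU.$$
For $u,v\in U$, the operator $R(u,v)$ is complex linear and preserves $U$. It therefore preserves $V$ and $U_0$.

### Step 1. If $V$ is neither isotropic nor self-conjugate, then $U$ has type (A).

After multiplying $U$ by a phase, we can choose $a\in U$ with $a\cdot a=1$. Modulo $V$, formula (2) says
$$(v\cdot w)\,\bar u\equiv(u\cdot w)\,\bar v\qquad(u,v,w\in U).\tag{4}$$
Taking $v=w=a$ gives
$$\bar u\equiv(a\cdot u)\,\bar a\qquad(u\in U).\tag{5}$$
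In particular $\bar a\notin V$, because $\bar V\ne V$. Taking $v=a$ in (4) and substituting (5) therefore gives
$$u\cdot w=(a\cdot u)(a\cdot w).\tag{6}$$
By bilinearity, (6) holds for all $u,w\in V$.

If $u\in U$ and $a\cdot u=0$, then $\bar u\in V$ by (5), so $|u|^2=u\cdot\bar u=0$ by (6). Thus the real-linear map $U\to\mathbb C$, $u\mapsto a\cdot u$, is injective. Since $\dim U\ge2$, the space $U$ has a basis $a,b$ with $a\cdot b=i$.

Put $e=(a-ib)/2$ and $n=(a+ib)/2$, so that $U=\{se+\bar sn:s\in\mathbb C\}$. We have $a\cdot e=1$ and $a\cdot n=0$, so (6) gives
$$e\cdot e=1,\qquad e\cdot n=n\cdot n=0.$$
By (5), $2\bar e=\bar a+i\bar b\equiv0$. So $e$ and $\bar e$ lie in $V\cap\bar V$, which is a proper subspace of $V=\mathbb Ce+\mathbb Cn$. Hence $n\ne0$, and $\bar e=\mu e$ for a phase $\mu$. Since $\mu=e\cdot\bar e>0$, the vector $e$ is real. By the Lemma, $U$ has type (A).

### Step 2. If $0\ne U_0\ne U$, then $U$ has type (G3).

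Take any nonzero $u\in U_0$ and any nonzero $v\in U$ orthogonal to $U_0$. Since $U_0$ is complex, $U_0\cdot\bar v=0$. By (2),
$$R(u,v)u=(u\cdot v)\bar u-|u|^2v-(u\cdot u)\bar v\in U_0.$$
Replacing $u$ by $iu$ changes only the sign of the last term. Hence $(u\cdot v)\bar u-|u|^2v\in U_0$. Taking the dot product with $\bar v$ gives
$$|u\cdot v|^2=|u|^2|v|^2.$$
This is equality in the Cauchy–Schwarz inequality for $u$ and $\bar v$, so $\mathbb Cu=\mathbb C\bar v$.

As $u$ and $v$ were arbitrary, $U_0=\mathbb C\bar v$, and the orthogonal complement of $U_0$ in $U$ lies in $\mathbb Cv$. That complement is $\mathbb Rv$, because every complex line in $U$ lies in $U_0$. Finally, $\bar v\cdot\bar v=0$, so after rescaling $v=x+iy$ with $x,y$ orthonormal. This is (G3).

### Step 3. If $U_0=0$ and $V$ is isotropic or self-conjugate, then $U$ is totally real.

Let $u,v\in U$. A real basis of $U$ is a complex basis of $V$, and in this basis $R(u,v)|_V$ has a real matrix. So its complex trace is real.

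Now compute this trace from (2), with $k=\dim_{\mathbb C}V$. For $f\in V$, the map $w\mapsto(g\cdot w)f$ on $V$ has trace $g\cdot f$. The first three terms of (2) therefore contribute $(k+1)\,c(u,v)$. The last two vanish if $V$ is isotropic, and contribute $-c(u,v)$ if $V$ is self-conjugate.

The trace is thus $(k+1)\,c(u,v)$ or $k\,c(u,v)$, which is purely imaginary. Hence $c(u,v)=0$.

### Step 4. If $U$ is totally real and $V$ is self-conjugate, then $U$ has type (G2) or (P1).

Extend the map $u\mapsto\bar u$ on $U$ to a complex-linear map $T:V\to V$. It is unitary, because Hermitian products of vectors of $U$ are real. Choose an eigenvector $u+iv$, with $u,v\in U$, and write its eigenvalue as $\lambda^2$ for a phase $\lambda$. The eigenvalue equation and its conjugate give
$$\bar u+i\bar v=\lambda^2(u+iv),\qquad \bar u-i\bar v=\lambda^2(u-iv).$$
So $\lambda u$ and $\lambda v$ are real, and they are not both zero. After replacing $U$ by $\lambda U$, we may assume that $U$ contains a real unit vector $e$.

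For $w\in U$, the number $e\cdot w=w\cdot\bar e$ is real, and (2) gives
$$R(w,e)e=w+\bar w-2(e\cdot w)e.$$
Hence $\bar w\in U$. Therefore $U=W_1\oplus iW_2$ with $W_1,W_2\subset\mathbb R^m$ and $W_1\neq0$. Since $U$ is totally real, $W_1\perp W_2$. This is (G2), or (P1) if $W_2=0$.

### Conclusion

By Step 1 we may assume that $V$ is isotropic or self-conjugate. By Steps 2 and 3 we may assume that $U$ is complex or totally real. The four combinations are:

| | $V$ isotropic | $V$ self-conjugate |
|---|---|---|
| $U$ complex | (I1) | (G1) or (P2) |
| $U$ totally real | (I2) | (G2) or (P1), by Step 4 |

In the isotropic cases $V\perp\bar V$, which gives $2k\le m$. The list is complete. ∎

## 4. The properties in the table

**Dimension and complex structure.** These entries are immediate, except possibly for (G3) and (A). A space of type (G3) has odd dimension and contains a complex line. A plane of type (A) has a complex span of complex dimension two, and $c(a,b)=-2i/3\ne0$. So neither type is complex or totally real.

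**Rank.** The rank of $U$ is the largest dimension of a subspace $F\subset U$ with $R(F,F)=0$. It is at most $2$, the rank of $Q^m$. Types (G1), (G2) and (G3) contain a plane $\mathbb Rx\oplus i\mathbb Ry$, and $R(x,iy)=0$. They therefore have rank two.

For orthonormal $u,v\in U$, formulas (2) and (3) give
$$\langle R(u,v)v,u\rangle=\begin{cases}2&\text{in (P1), (P2)},\\ 1+3|u\cdot\bar v|^2&\text{in (I1), (I2)},\\ 2/5&\text{in (A)}.\end{cases}$$
For the last value, use $R(a,b)b=\frac23a$, $a\perp b$ and $|a|^2=|b|^2=\frac53$. These types, like (Geo), have rank one.

**Maximality.** Let $d$ be the complex dimension of $V+\bar V$, the smallest self-conjugate complex subspace containing $U$:

| Type | Geo | G1 | G2 | G3 | P1 | P2 | A | I1, I2 |
|---|---|---|---|---|---|---|---|---|
| $d$ | $\le2$ | $k$ | $k_1+k_2$ | $2$ | $k$ | $1$ | $3$ | $2k$ |

Call $U$ *full* if $d=m$. If $U$ is not full, it lies in a self-conjugate complex hyperplane, which is a Lie triple system. It can then be maximal only if it equals that hyperplane. This means type (G1,$m-1$), or type (P2) with $m=2$.

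The following systems are also not maximal:

- Every line $\mathbb Rv$ lies in a plane of type (G2,1,1). Indeed, a phase makes $v\cdot v$ real, and then $\operatorname{Re}v\perp\operatorname{Im}v$.
- A space of type (I2) lies in its complex span, of type (I1).
- Spaces of types (G2,1,1) and (I1,1) lie in spaces of type (G3).

The systems not yet excluded are exactly those marked maximal in the table. Suppose that one of them satisfies $U\subsetneq U'\subsetneq\mathbb C^m$ for a Lie triple system $U'$. Then $U'$ is full.

If $m\ge3$, the values of $d$ show that every full proper system has real dimension at most $m$. So $\dim U<m$, which leaves only type (A) with $m=3$. Then $U'$ is full of dimension three, so it has type (G2) or (P1). This is impossible, because $U$ is not totally real.

If $m=2$, then $U'$ has dimension three and type (G3), and $U$ has type (P2) or (P1,2). By dimension, $U$ meets the isotropic complex line in $U'$ nontrivially. But $U$ contains no nonzero isotropic vector. This proves all the maximality statements.

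**The submanifolds.** We follow [K1, §5]. Let $M=\exp_{[p]}U$. For $u=\alpha x+i\beta y$ with $\alpha,\beta\in\mathbb R$, we have $X_u=\sqrt2(\alpha\,x\wedge f_1+\beta\,y\wedge f_2)$. The geodesic with initial velocity $u$ is therefore
$$\gamma(t)=\big[\cos(\sqrt2\alpha t)f_1+\sin(\sqrt2\alpha t)x+i\cos(\sqrt2\beta t)f_2+i\sin(\sqrt2\beta t)y\big].\tag{7}$$

- **(Geo).** The geodesic (7) closes at time $t$ exactly when $\sqrt2\alpha t/\pi$ and $\sqrt2\beta t/\pi$ are integers of the same parity. So $M$ is a circle if $\alpha,\beta$ are linearly dependent over $\mathbb Q$, and an injectively immersed line otherwise.

- **(G1), (P2).** Here $M=Q^m\cap\mathbb P(\mathbb Cf_1\oplus\mathbb Cf_2\oplus U)$. This quadric is tangent to $U$, and it is totally geodesic as a component of the fixed set of a real orthogonal reflection.

- **(I1), (I2).** Here $M$ is the complex projective space of $\mathbb Cp\oplus U$, respectively the real projective space of $\mathbb Rp\oplus U$. These lie in $Q^m$, are tangent to $U$, and are totally geodesic in $\mathbb{CP}^{m+1}$.

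- **(G2), (P1).** By (7), $M$ consists of the points $[\xi+i\eta]$, where $\xi$ and $\eta$ range over the spheres of radius $1/\sqrt2$ in $\mathbb Rf_1\oplus W_1$ and $\mathbb Rf_2\oplus W_2$. The lift $\xi+i\eta$ is horizontal for the Hopf fibration, so this parametrization is a local isometry. It identifies only $(\xi,\eta)$ with $(-\xi,-\eta)$. For (P1), take $W_2=0$; the quotient is then a sphere.

- **(G3).** The Segre embedding identifies the $Q^2$ tangent to $\mathbb Cx\oplus\mathbb Cy$ isometrically with $\mathbb{CP}^1\times\mathbb{CP}^1$. The two factors are tangent to the isotropic lines $\mathbb C(x\pm iy)$. Hence $M\cong\mathbb{CP}^1\times\mathbb{RP}^1$.

- **(A).** The complete surface $M$ has constant curvature $2/5$. It is therefore the sphere of radius $r=\sqrt{10}/2$ or its antipodal quotient. For $(\alpha,\beta)=(2,1)/\sqrt5$, the unit speed geodesic (7) lies in $M$ and first closes at $t=\sqrt{10}\,\pi=2\pi r$. So $M$ is the sphere.

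This completes the proof of the Theorem. ∎
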